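\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bB}{\mathbb B}
\newcommand{\bX}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
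\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\Th}{\Theta}
\newcommand{\hL}{\widehat L}
\newcommand{\hB}{\widehat B}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BSDE}{\mathrm{BSDE}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Displacement monotone master equations]{A Direct Proof of Global Well-posedness for Displacement Monotone Master Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gangbo, M\'esz\'aros, Mou and Zhang on global classical solutions of mean field games master equations with common noise and a non-separable, displacement monotone Hamiltonian. The characteristics issued from all starting points are treated as one unknown in a Banach space of bounded processes. Monotonicity gives a stability estimate in the supremum norm on the whole time interval. Existence, Lipschitz continuity under $W_1$ and differentiability in the measure all follow from this estimate. No local (in time) theory is used.
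\end{abstract}

\maketitle

\section{Introduction}

Fix a horizon $T>0$ and a common noise intensity $\beta\ge0$, and write $\cP_2$ for the probability measures on $\R^d$ with finite second moment. Given a Hamiltonian $H(x,\mu,p)$ and a terminal cost $G(x,\mu)$, we look for $V:[0,T]\times\R^d\times\cP_2\to\R$ such that $V(T,\cdot,\cdot)=G$ and
\begin{equation}\label{master}
\pa_tV+\cD V=H(x,\mu,\pa_xV)+\int\pa_\mu V(t,x,\mu,y)\cdot\pa_pH\big(y,\mu,\pa_xV(t,y,\mu)\big)\,\mu(dy).
\end{equation}
Here, with the arguments $(t,x,\mu)$ suppressed,
\[
\cD V:=\tr\iint\Big[\frac{1+\beta^2}{2}\big(\pa_{xx}V+\pa_{y\mu}V(y)\big)+\beta^2\pa_{x\mu}V(y)+\frac{\beta^2}{2}\pa_{\mu\mu}V(y,w)\Big]\mu(dy)\mu(dw).
\]
This is Lions' master equation for the mean field games of \cite{HMC,LL}. Its global theory was first developed for separable Hamiltonians under the Lasry--Lions monotonicity condition \cite{CDLL,CD2,CCD}. Gangbo, M\'esz\'aros, Mou and Zhang found a displacement monotonicity condition for non-separable $H$. They proved in \cite[Theorem 6.3]{GMMZ} that it makes \eqref{master} and six associated forward-backward systems well-posed for every $T$, and that one of these systems represents $\pa_\mu V$. We give a simpler proof of all these assertions, which are restated as Theorem \ref{thm-main}.

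The proof in \cite{GMMZ} has four stages. Short time solutions, with derivatives up to order four, are built on the local theory of \cite{CD2}. The equation is differentiated in order to propagate monotonicity, which leads to a Lipschitz bound under $W_2$. This bound is improved to $W_1$ by a representation formula from \cite{MZ}, proved in turn for discrete, absolutely continuous and general measures. Finally the local solutions are glued together. Bansil, M\'esz\'aros and Mou \cite{BMM}, whose work is the closest to ours, shorten the second stage by arguing on the Hamiltonian system, and keep the other three. A general form of the local theory appears in \cite{MZZ}. Bensoussan, Tai, Wong and Yam \cite{BTWY} glue local solutions of the Hamiltonian system and study its Jacobian and Hessian flows, without common noise. Jackson and M\'esz\'aros \cite{JM} use compactness of the $N$-player Nash systems, based on decay estimates for their derivatives up to order three and on $C^5$ data. The papers \cite{BMM,BTWY,JM} allow quadratic growth in $x$, which neither \cite{GMMZ} nor the present paper covers.

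Our proof rests on one estimate. Since the noise is additive, any two characteristics differ by a \emph{bounded} process. We show that the Hamiltonian system is stable in the supremum norm on the whole time interval, and we take as unknown the family of its solutions, indexed by the starting point $x$. This choice has two advantages.

First, composition with a smooth function is a smooth operation on bounded processes, whereas on $L^2$ it is in general not Fr\'echet differentiable. Existence therefore follows from the ordinary implicit function theorem, and derivatives are obtained from Taylor's formula by inverting bounded operators. No second order variational system has to be written down.

Second, the initial law $\mu$ enters only by integration over $x$. Replacing $\mu$ by $\mu'$ in a family which is Lipschitz in $x$ creates an error of order $W_1(\mu,\mu')$. The $W_1$ bound is thus immediate, and the representation formula becomes a consequence of the regularity instead of a step towards it.

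Apart from elementary stochastic calculus and the implicit function theorem, the only result we quote is It\^o's formula for conditional laws. Several of the ideas are borrowed. Continuation based on the pairing $\D X\cdot\D P$ is due to Hu--Peng and Peng--Wu \cite{HP,PW}; see \cite{CD15} for McKean--Vlasov systems, and \cite{Ahuja,ARY} for this type of monotonicity in games with common noise. The estimates of \cite{ARY} are also localized to events, as ours are. The first order form of the condition on $H$ comes from \cite{MM}, and the completion of the square behind it from \cite{GMMZ}. Trajectories indexed by $(x,\mu)$ are used in \cite{BLPR,CCD}, and in \cite{GS,Mayorga} for deterministic games in short time. Differentiation by means of a linearized system and a quadratic remainder follows \cite{CDLL}, and higher derivatives are obtained by a bootstrap in \cite{MZZ} as well. The time derivative is computed as in \cite{BLPR,CCD}, and uniqueness is proved as in the four step scheme \cite{MPY}. Our contribution is the global formulation in the supremum norm and the shortcuts it permits.

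Section \ref{sect-prelim} fixes the notation and the rules of calculus, and Section \ref{sect-assum} the hypotheses. The characteristics are constructed in Section \ref{sect-stab} and differentiated in Section \ref{sect-diff}. Section \ref{sect-global} states and proves the theorem.

\section{Preliminaries}\label{sect-prelim}

\subsection{The probability space and bounded processes}

We use the completed product $(\Omega,\bF,\bP)$ of two filtered spaces $(\Omega_0,\bF^0,\bP_0)$ and $(\Omega_1,\bF^1,\bP_1)$, which carry $d$-dimensional Brownian motions $B^0$ and $B$. Here $\cF^0_s=\cF^{B^0}_s$ and $\cF^1_s=\cF^1_0\vee\cF^B_s$, with $\cF^1_0$ atomless. We write $\E_s:=\E[\,\cdot\,|\cF_s]$, $\cL_\xi$ for the law of $\xi$, and $\E^1\xi$, $\cL^1(\xi)$ for the mean and the law of $\xi(\omega^0,\cdot)$. If $\xi$ is $\cF_s$-measurable, the last two are its conditional mean and law given $\cF^0_s$. A tilde denotes the copy $\tilde\xi:=\xi(\omega^0,\tilde\omega^1)$, and $\tE$ integrates in $\tilde\omega^1$ \emph{only}.

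Given an initial time $t$, put $\hB_s:=B_s-B_t+\beta(B^0_s-B^0_t)$. Let $\bB$ be the Banach space of bounded continuous processes on $[t,T]$ which are adapted to the increments of $(B,B^0)$ after $t$, and let $\bX$ be the space of bounded continuous families of such processes:
\[
\|u\|_\bB:=\Big\|\sup_{t\le s\le T}|u_s|\Big\|_{L^\infty},\qquad \bX:=C_b(\R^d;\bB),\qquad \|u\|_\bX:=\sup_x\|u(x)\|_\bB .
\]
The Euclidean space in which the processes take values will be clear from the context. We keep the letter $\bB$ when copies of $B$ are adjoined to the filtration.

A continuous map $z\mapsto u(z)$ from a separable metric space to $\bB$ has a version with $|u_s(z)-u_s(z')|\le\|u(z)-u(z')\|_\bB$ for all $s,z,z',\omega$: choose it on a countable dense set and extend by continuity. As $u$ is independent of $\cF_t$, we may substitute an $\cF_t$-measurable variable for $z$, and this commutes with $\E_s$ and with stochastic integration. If $x\mapsto X(x)-x-\hB$ belongs to $\bX$, we set
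\begin{equation}\label{push}
X_s\#\mu:=\int\cL^1(X_s(x))\,\mu(dx),\qquad\text{so that}\quad \cL^1(X_s(\xi))=X_s\#\cL^1(\xi)\quad\text{for }\xi\in L^2(\cF_t).
\end{equation}

\subsection{Calculus on the Wasserstein space}

Let $f=f(z,\mu)$ take values in a Banach space, where $z$ ranges over an open convex subset of a Euclidean space and $\mu\in\cP_2$.

\begin{defn}
We write $f\in\Lip^0$ if $f$ is Lipschitz for the distance $|z-z'|+W_1(\mu,\mu')$. We write $f\in\Lip^{k+1}$ if there are bounded maps $\pa_zf(z,\mu)$ and $\pa_\mu f(z,\mu,y)$ in $\Lip^k$ such that
\begin{equation}\label{taylor}
f(z',\mu')-f(z,\mu)=\pa_zf(z,\mu)(z'-z)+\int\pa_\mu f(z,\mu,y)(y'-y)\,d\pi+O(\kappa^2),
\end{equation}
uniformly in $z,z',\mu,\mu'$ and in the coupling $\pi(dy,dy')$ of $\mu$ and $\mu'$. Here and below,
\[
\kappa^2:=|z'-z|^2+\int|y'-y|^2d\pi .
\]
A family of processes is in $\Lip^k$ if subtracting one fixed member makes it a $\bB$-valued map in $\Lip^k$.
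\end{defn}

For real $f$, \eqref{taylor} says in particular that $\pa_\mu f$ is the Lions derivative. Integration along segments shows that a function with bounded continuous first derivatives is in $\Lip^0$, and that it satisfies \eqref{taylor} if these derivatives are in $\Lip^0$. Hence $\Lip^{k+1}\subset\Lip^k$. When a partial derivative in a Euclidean variable is known to be in $\Lip^0$, it suffices to check \eqref{taylor} with that variable fixed. We often write derivatives as subscripts, as in $H_p$ or $G_{x\mu}$; by Schwarz's theorem the order of $z$ and $\mu$ does not matter.

If $\mu(\{y\})=m>0$, moving this atom gives
\begin{equation}\label{atom}
f(z,\mu+m\delta_{y+h}-m\delta_y)-f(z,\mu)=m\,\pa_\mu f(z,\mu,y)h+O(|h|^2).
\end{equation}
Such measures are dense, so $f$ determines $\pa_\mu f$ everywhere.

\begin{lem}\label{lem-calc}
The following hold, with bounds depending only on those in the hypotheses.

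(i) $\Lip^k$ is stable under bounded linear maps, under continuous bilinear products of bounded maps, and under inversion of bounded operator-valued maps with bounded inverse.

(ii) If $f(z,y,\mu)$ is in $\Lip^k$, so is $\int f(z,y,\mu)\mu(dy)$.

(iii) If $f_s\in\Lip^k$ uniformly in $s$, and $f_s(z,\mu)$ is continuous in $s$, then the derivatives of $f_s$ up to order $k$ are jointly continuous in $s$ and the other variables.

(iv) Let $\phi=\phi_s(z,\mu)$ be real valued and as in (iii). Let $\Xi(z,\mu)$ and $X(x,\mu)$ be families of processes in $\Lip^k$, with $\Xi$ taking values in the domain of $\phi$ and $X(\cdot,\mu)$ as in \eqref{push}. Then the family $\phi(\Xi,X\#\mu)$ is in $\Lip^k$. For $k\ge1$ its $z$-derivative is $\phi_z\pa_z\Xi$, and its $\mu$-derivative at $y$ is
\begin{equation}\label{chain}
\phi_z\,\pa_\mu\Xi(y)+\tE\Big[\phi_\mu(\tilde X(y))\,\pa_x\tilde X(y)+\int\phi_\mu(\tilde X(w))\,\pa_\mu\tilde X(w,y)\,\mu(dw)\Big],
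\end{equation}
where $\phi_z$ and $\phi_\mu$ are evaluated at $(\Xi,X\#\mu)$.
\end{lem}

\begin{proof}
Each part is proved by induction on $k$. For (i), multiply the expansions \eqref{taylor} and use $a^{-1}-b^{-1}=-a^{-1}(a-b)b^{-1}$. This gives the usual formulas for the derivatives, and the induction hypothesis applies to them. For (ii), expand the integrand in $\int[f(z',y',\mu')-f(z,y,\mu)]d\pi$. The derivatives are $\int\pa_zf\,d\mu$ and $\pa_yf(z,y,\mu)+\int\pa_\mu f(z,w,\mu,y)\mu(dw)$.

(iii) The difference quotients in $z$ converge uniformly in $s$, and by \eqref{atom} so do those for $\pa_\mu f_s(z,\mu,y)$ when $\mu$ has an atom at $y$. The first derivatives are therefore continuous in $s$ at a dense set of points. Being uniformly in $\Lip^0$, they are jointly continuous.

(iv) For fixed $(s,\omega^0)$, the law of $(X_s(y,\mu),X_s(y',\mu'))$ under $\pi\otimes\bP_1$ is a coupling of $X_s(\cdot,\mu)\#\mu$ and $X_s(\cdot,\mu')\#\mu'$. Its displacement is at most $C(|y'-y|+W_1(\mu,\mu'))$, which settles $k=0$. For $k\ge1$, apply \eqref{taylor} to $\phi$ with this coupling and insert the expansions of $\Xi$ and $X$. This gives the stated derivatives, with a remainder $O(\kappa^2)$ uniformly in $(s,\omega)$. They are bounded, and they are in $\Lip^{k-1}$ by (i), (ii) and the induction hypothesis, applied to $\phi_z$, $\phi_\mu$ and the family $(\Xi,\tilde X)$.
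\end{proof}

\subsection{Classical solutions and forward-backward systems}

A \emph{classical solution} is a function $U$ which satisfies \eqref{master} and the terminal condition, and which is jointly continuous together with the derivatives appearing in \eqref{master}. As in the It\^o formula of \cite[Section 2.2]{GMMZ}, the norms of $U_\mu,U_{x\mu},U_{y\mu}$ in $L^2(\mu)$ and of $U_{\mu\mu}$ in $L^2(\mu\otimes\mu)$ are understood to be bounded on compact sets of $(t,x,\mu)$; see however Remark \ref{rem-int}.

We use It\^o's formula \cite[Theorem 4.17]{CD2} in the following form. Let $dX=\alpha\,ds+d\hB$ and $dX'=\alpha'ds+d\hB$, with square integrable initial values and square integrable progressive drifts, and let $\rho:=\cL^1(X')$. For any function $U$ with the regularity just described,
\begin{equation}\label{ito}
dU(s,X_s,\rho_s)=\big\{U_t+\cD U+U_x\cdot\alpha+\tE[U_\mu(\tilde X')\cdot\tilde\alpha']\big\}ds+U_x\cdot dB+U^0\cdot dB^0,
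\end{equation}
where $U^0:=\beta\big(U_x+\int U_\mu(y)\mu(dy)\big)$. For a classical solution this becomes
\begin{equation}\label{verif}
\begin{gathered}
dU(s,X_s,\rho_s)=\big\{H(X,\rho,U_x)+U_x\cdot\alpha+\tE[U_\mu(\tilde X')\cdot\tilde\gamma]\big\}ds+U_x\cdot dB+U^0\cdot dB^0,\\
\gamma_s:=\alpha'_s+H_p\big(X'_s,\rho_s,U_x(s,X'_s,\rho_s)\big).
\end{gathered}
\end{equation}
Only first derivatives of $U$ occur in \eqref{verif}.

Next we recall the six systems of \cite[Sections 2.4 and 6]{GMMZ}. Put $\hL:=p\cdot H_p-H$, and let ``$Y:\BSDE(g,f)$'' stand for the equation
\[
Y_s=g+\int_s^Tf_r\,dr-\int_s^TZ_r\cdot dB_r-\int_s^TZ^0_r\cdot dB^0_r,\qquad t\le s\le T,
\]
where $Z$ and $Z^0$ carry the same decorations as $Y$. For $\xi\in L^2(\cF_t)$ and $x\in\R^d$, the nonlinear systems are
\begin{align}
X^\xi&=\xi-\textstyle\int_t^\cdot H_p\,dr+\hB, & Y^\xi&:\BSDE(G,\hL),\qquad\rho:=\cL^1(X^\xi);\label{F1}\\
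X^x&=x+\hB, & Y^{x,\xi}&:\BSDE(G,-H);\label{F2}\\
X^{\xi,x}&=x-\textstyle\int_t^\cdot H_p\,dr+\hB, & Y^{\xi,x}&:\BSDE(G,\hL).\label{F3}
\end{align}
In each line the coefficients are evaluated at $(X,\rho,Z)$, with the $X$ and $Z$ of that line and the $\rho$ of \eqref{F1}; $G$ is always evaluated at time $T$. For $y\in\R^d$ and a basis vector $e_i$, the linear systems are
\begin{align}
&\left\{\begin{aligned}
\nabla X&=e_i-\textstyle\int_t^\cdot(H_{px}\nabla X+H_{pp}\nabla Z)\,dr,\\
\nabla Y&:\BSDE\big(G_x\cdot\nabla X_T,\ \hL_x\cdot\nabla X+\hL_p\cdot\nabla Z\big);
\end{aligned}\right.\label{L1}\\
&\left\{\begin{aligned}
\cX&=-\textstyle\int_t^\cdot(H_{px}\cX+H_{pp}\cZ+\Lambda H_p)\,dr,\\
\cY&:\BSDE\big(G_x\cdot\cX_T+\Lambda G,\ \hL_x\cdot\cX+\hL_p\cdot\cZ+\Lambda\hL\big);
\end{aligned}\right.\label{L2}\\
&\quad\nabla_\mu Y:\BSDE\big(\Lambda G,\ -H_p\cdot\nabla_\mu Z-\Lambda H\big).\label{L3}
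\end{align}
Their coefficients are evaluated along \eqref{F3} started at $y$, along \eqref{F1}, and along \eqref{F2}, respectively, and
\[
\Lambda\phi:=\tE\big[\phi_\mu(\tilde X^{\xi,y})\nabla\tilde X+\phi_\mu(\tilde X^\xi)\tilde\cX\big].
\]
Solutions are adapted, the $X$ and $Y$ components have square integrable suprema, and the $Z$ and $Z^0$ components lie in $L^2(ds\otimes d\bP)$. Since $H$ is only locally Lipschitz in $p$, the component $Z$ in \eqref{F1}--\eqref{F3} is required to be bounded, as in \cite[Section 6]{GMMZ}.

\section{The displacement monotonicity of the data}\label{sect-assum}

The next two assumptions are in force from now on.

\begin{assum}\label{assum-reg}
(i) $G$ and $G_x$ are in $\Lip^2$, and $H$, $H_x$, $H_p$ are in $\Lip^2$ on $\{|p|<R\}$ for every $R$.

(ii) $H_{pp}$ is positive definite, and $|H_x|\le C_0(1+|p|)$ for some $C_0$.
\end{assum}

\begin{assum}\label{assum-mon}
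For all $\xi,\eta\in L^2(\cF^1_T)$ and all bounded Lipschitz $\varphi\in C^1(\R^d;\R^d)$, with the derivatives evaluated at $(x,\mu,p)=(\xi,\cL_\xi,\varphi(\xi))$,
\begin{gather}
\E\Big[\big(G_{xx}\eta+\tE[G_{x\mu}(\tilde\xi)\tilde\eta]\big)\cdot\eta\Big]\ge0,\label{Gmon}\\
\E\Big[\big(H_{xx}\eta+\tE[H_{x\mu}(\tilde\xi)\tilde\eta]\big)\cdot\eta+\tfrac14\big|H_{pp}^{-1/2}\,\tE[H_{p\mu}(\tilde\xi)\tilde\eta]\big|^2\Big]\le0.\label{Hmon}
\end{gather}
\end{assum}

\begin{rem}
These follow from the hypotheses of \cite[Theorem 6.3]{GMMZ}. The inequalities \eqref{Gmon} and \eqref{Hmon} are those of Assumption 3.5 there. Assumptions 3.1 and 3.2 there contain our Assumption \ref{assum-reg}(ii). They also require every first derivative of $G$, $G_x$, $H$, $H_x$, $H_p$ to be bounded and of class $\cC^2$ with bounded derivatives, for bounded $p$. This gives Assumption \ref{assum-reg}(i).
\end{rem}

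We fix
\[
R:=(1+\|G_x\|_\infty)e^{C_0T}.
\]
Constants $C$ may depend on $d$, $T$, $G$ and $H$, but never on the initial time, point or measure. Monotonicity will be used only through the following lemma.

\begin{lem}\label{lem-mon}
Let $\xi,\xi',p,p'\in L^2(\cF^1_T)$ with $|p|,|p'|<R$, and suppose that either
\[
\text{\rm(a)}\quad\mu=\cL_\xi,\ \ \mu'=\cL_{\xi'},\qquad\text{or}\qquad\text{\rm(b)}\quad\mu=\mu'\in\cP_2\text{ is arbitrary}.
\]
Let $\D$ denote the increment from $(\xi,\mu,p)$ to $(\xi',\mu',p')$. Then
\[
\E[\D G_x\cdot\D\xi]\ge0,\qquad Q:=\E[\D H_p\cdot\D p-\D H_x\cdot\D\xi]\ge0,\qquad\E|\D H_p|^2\le C\big(Q+\E|\D\xi|^2\big).
\]
\end{lem}

\begin{proof}
We begin with two observations. First, \eqref{Hmon} remains true with any bounded random variable $p$ in place of $\varphi(\xi)$. To see this, approximate $(\xi,p)$ a.s.\ and in $L^2$ by finitely valued $(\xi_n,p_n)$, with $p_n$ uniformly bounded. After adding a small multiple of $p_n$ to $\xi_n$, we have $p_n=\varphi_n(\xi_n)$ for some $\varphi_n\in C_c^\infty$. Pass to the limit by dominated convergence, using Fatou's lemma for the square.

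Second, $H_{xx}\le0\le G_{xx}$ everywhere (cf.\ \cite[Lemma 2.6]{GMMZ}). Indeed, take $\varphi$ constant, $v\in\R^d$, and $\eta=v\mathbf 1_S/\sqrt{\bP(S)}$ with $S\subset\{\xi=x\}$. The terms containing $\tilde\eta$ vanish as $\bP(S)\to0$. This proves the claim when $\mu$ has an atom at $x$, and by density for all $\mu$.

Now put $\eta:=\D\xi$ and $q:=\D p$. In case (a), the derivatives of $H_p$ and $H_x$ along the segment $(\xi+\theta\eta,\cL_{\xi+\theta\eta},p+\theta q)$ are
\[
b=H_{px}\eta+H_{pp}q+m,\qquad h=H_{xx}\eta+H_{xp}q+\tE[H_{x\mu}\tilde\eta],\qquad\text{where }m:=\tE[H_{p\mu}\tilde\eta].
\]
Set $n:=H_{pp}q+\frac12m$. In $b\cdot q-h\cdot\eta$ the terms in $H_{xp}$ cancel, and
\[
H_{pp}q\cdot q+m\cdot q=|H_{pp}^{-1/2}n|^2-\tfrac14|H_{pp}^{-1/2}m|^2 .
\]
By \eqref{Hmon} and the upper bound on $H_{pp}$, we get $\E[b\cdot q-h\cdot\eta]\ge C^{-1}\E|n|^2$. Moreover $b=n+H_{px}\eta+\frac12m$, so $\E|b|^2\le C\,\E[|n|^2+|\eta|^2]$. Integration over $\theta\in[0,1]$ gives the two claims on $H$, and the claim on $G$ follows from \eqref{Gmon} in the same way. In case (b) the terms with $\tE$ are absent, and $H_{xx}\le0\le G_{xx}$ replaces \eqref{Gmon} and \eqref{Hmon}.
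\end{proof}

\section{The uniform stability of the characteristics}\label{sect-stab}

Fix $t\in[0,T]$. Put $F:=(H_p,H_x,G_x)$ and, for bounded continuous adapted processes $b,h,g$,
\[
J(b,h,g)_s:=\Big(-\int_t^sb_r\,dr,\ \ \E_s\Big[g_T-\int_s^Th_r\,dr\Big]\Big).
\]
The operator $J$ is linear and bounded on $\bB$. The Hamiltonian system for $\Th=(X,P)$, with initial position $\zeta$ and driven by a flow of measures $\rho$, reads
\begin{equation}\label{ham}
\Th=(\zeta+\hB,0)+JF(\Th,\rho).
\end{equation}
The next estimate covers both the population, in case (a), and a single player, in case (b).

\begin{prop}\label{prop-stab}
Let $\lambda\in[0,1]$ and $\e\ge0$. Let $\Th=(X,P)$ and $\Th'=(X',P')$ be continuous $\bF$-adapted processes on $[t,T]$ such that $\sup_s|X_s|\in L^2$, $X'-X$ is bounded and $|P|,|P'|<R$. Suppose that either
\[
\text{\rm(a)}\quad\rho=\cL^1(X),\ \ \rho'=\cL^1(X'),\qquad\text{or}\qquad\text{\rm(b)}\quad\rho=\rho'\text{ is a continuous $\bF^0$-adapted flow}.
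\]
Write $\D\Th:=\Th'-\Th$ and $\D F:=F(\Th',\rho')-F(\Th,\rho)$. If $|\D\Th-\lambda J\D F|\le\e$, then almost surely, for all $s$, $\E^1|\D\Th_s|^2\le C\e^2$ in case (a) and $|\D\Th_s|^2\le C\e^2$ in case (b).
\end{prop}

\begin{proof}
Let $(u,v):=\lambda J\D F$, so that $|\D\Th-(u,v)|\le\e$. Fix $s$ and an event $S$ of positive probability, with $S\in\cF^0_s$ in case (a) and $S\in\cF_s$ in case (b). Let $\E^S$ and $\|\cdot\|$ be the expectation and the $L^2$ norm under $\bP(\,\cdot\,|S)$. At each time $r\ge s$, the conclusions of Lemma \ref{lem-mon} hold under $\E^S$: apply the lemma for fixed $\omega^0$ in case (a), and to constants for fixed $\omega$ in case (b). Denote the resulting quantity by $Q_r$. In the same way,
\[
\|\D F_r\|\le C\|\D\Th_r\|,\qquad\|\D G_x\|\le C\|\D X_T\|.
\]
Set
\[
a:=\e+\|u_s\|,\qquad M:=\e+\sup_{s\le r\le T}\|u_r\|\ \ge a.
\]
The backward equation gives $\|v_r\|\le CM+C\int_r^T\|v_\tau\|d\tau$. By Gr\"onwall's inequality, $\|v_r\|$, $\|\D\Th_r\|$ and $\|\D F_r\|$ are at most $CM$ on $[s,T]$. Since $\dot u=-\lambda\D H_p$ and $v-\lambda\int_t^\cdot\D H_x\,dr$ is a martingale, the product rule yields
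\[
\E^S[u_s\cdot v_s]=\lambda\,\E^S\Big[u_T\cdot\D G_x+\int_s^T(v\cdot\D H_p-u\cdot\D H_x)\,dr\Big]\ge\lambda\int_s^TQ_r\,dr-C\e M .
\]
Hence $\lambda\int_s^TQ_r\,dr\le CaM$. By the last inequality of Lemma \ref{lem-mon},
\[
\|u_r\|^2\le2a^2+2T\lambda^2\int_s^r\|\D H_p\|^2d\tau\le CaM+C\int_s^r\|u_\tau\|^2d\tau .
\]
Gr\"onwall's inequality gives $M^2\le CaM$, and therefore $\|\D\Th_s\|^2\le C(\e^2+\|u_s\|^2)$. As $S$ is arbitrary, in case (a) we obtain almost surely
\[
\E^1|\D\Th_s|^2\le C\big(\e^2+\E^1|u_s|^2\big)\le C\e^2+C\int_t^s\E^1|\D\Th_r|^2dr .
\]
In case (b) the same holds without $\E^1$. A pathwise use of Gr\"onwall's inequality ends the proof.
\end{proof}

We now treat all starting points together. Let $\Th^0(x):=(x+\hB,0)$. For $\mu\in\cP_2$ and $\Th=(X,P)\in\Th^0+\bX$, define $\Phi_\mu(\Th)\in\bX$ by
\[
\Phi_\mu(\Th)(x):=JF(\Th(x),\rho),\qquad\rho:=X\#\mu .
\]
By \eqref{taylor} for $F$, the map $\Phi_\mu$ is continuously Fr\'echet differentiable, and
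\[
\big(D\Phi_\mu(\Th)u\big)(x)=A(x)u(x)+\int K(x,y)u(y)\,\mu(dy).
\]
Here $A(x)$ and $K(x,y)$ are the bounded operators which act on $v=(v^1,v^2)\in\bB$ by
\begin{equation}\label{AK}
A(x)v:=J\big[\pa_{(x,p)}F(\Th(x),\rho)\,v\big],\qquad K(x,y)v:=J\,\tE\big[F_\mu(\Th(x),\rho,\tilde X(y))\,\tilde v^1\big].
\end{equation}
For $\lambda\in[0,1]$ and $|P|,|P'|<R$, we claim that
\begin{equation}\label{stab}
\|\Th'-\Th\|_\bX\le C\,\big\|\Th'-\Th-\lambda\big[\Phi_\mu(\Th')-\Phi_\mu(\Th)\big]\big\|_\bX .
\end{equation}
Call the last norm $\e$, and substitute for $x$ a variable $\xi\in L^2(\cF^1_0)$ with law $\mu$. By \eqref{push} and Proposition \ref{prop-stab}(a), $W_1(\rho_s,\rho'_s)\le C\e$. Replacing $\rho'$ by $\rho$ thus changes $\Phi_\mu(\Th')$ by at most $C\e$. Proposition \ref{prop-stab}(b), applied for each $x$, now gives \eqref{stab}.

\begin{thm}\label{thm-exist}
For every $\mu\in\cP_2$ the equation $\Th=\Th^0+\Phi_\mu(\Th)$ has a unique solution $\Th(\cdot,\mu)\in\Th^0+\bX$. It satisfies $|P|\le R-1$ and
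\begin{equation}\label{W1}
\|\Th(x',\mu')-\Th(x,\mu)\|_\bB\le C\big(|x'-x|+W_1(\mu,\mu')\big).
\end{equation}
At this solution, $I-D\Phi_\mu(\Th)$ and $I-A(x)$ have inverses of norm at most $C$ on $\bX$ and $\bB$, respectively.
\end{thm}

\begin{proof}
Suppose that $\Th=\Th^0+\lambda\Phi_\mu(\Th)$ for some $\lambda\in[0,1]$. Then
\[
\|P_s\|_{L^\infty}\le\|G_x\|_\infty+C_0\int_s^T(1+\|P_r\|_{L^\infty})\,dr,
\]
so $|P|\le R-1$. Apply \eqref{stab} to $\Th$ and $\Th+\e u$, and let $\e\to0$. We find
\[
\|u\|_\bX\le C\|(I-\tau D\Phi_\mu(\Th))u\|_\bX\qquad\text{for all }\tau\in[0,1].
\]
Starting from $\tau=0$, finitely many Neumann series show that all these operators are invertible. The same argument, based on Proposition \ref{prop-stab}(b), applies to $I-\tau A(x)$.

The set of $\lambda$ for which a solution exists contains $0$, and it is open in $[0,1]$ by the implicit function theorem. By \eqref{stab}, solutions for $\lambda$ and $\lambda'$ are at distance at most $C|\lambda-\lambda'|$. So the solution is unique and the set is closed; it therefore contains $1$.

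Proposition \ref{prop-stab}(b) with $\e=|x'-x|$ gives \eqref{W1} for $\mu'=\mu$. Consequently $\Th=\Th(\cdot,\mu)$ satisfies $W_1(X_s\#\mu,X_s\#\mu')\le CW_1(\mu,\mu')$. By \eqref{stab} for the measure $\mu'$,
\[
\|\Th(\cdot,\mu')-\Th\|_\bX\le C\|\Phi_{\mu'}(\Th)-\Phi_\mu(\Th)\|_\bX\le CW_1(\mu,\mu').\qedhere
\]
\end{proof}

\section{The differentiability of the characteristics}\label{sect-diff}

The derivative $\pa_\mu\Th$ will solve a linear integral equation. We first check that such an equation preserves the regularity of its data.

\begin{lem}\label{lem-fred}
Let $k\in\{0,1\}$. Let $f(x,z,\mu)\in\bB$ and the operators $N(x,y,\mu)$ on $\bB$ be bounded maps in $\Lip^k$. Put $\cN_\mu u(x):=\int N(x,y,\mu)u(y)\mu(dy)$, and assume that $I-\cN_\mu$ has an inverse on $\bX$ which is bounded uniformly in $\mu$. Then $u(\cdot,z,\mu):=(I-\cN_\mu)^{-1}f(\cdot,z,\mu)$ is bounded and in $\Lip^k$.
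\end{lem}

\begin{proof}
The map $u$ is bounded, and the identity $u=f+\cN_\mu u$ shows that it is Lipschitz in $x$. If $u',f'$ denote the values at $(z',\mu')$, then
\begin{equation}\label{res}
(I-\cN_\mu)(u'-u)=f'-f+(\cN_{\mu'}-\cN_\mu)u'.
\end{equation}
As $u'$ is bounded and Lipschitz, the right side is $O(|z'-z|+W_1(\mu,\mu'))$ in $\bX$. This proves the case $k=0$.

Let $k=1$. Then $\pa_xu=\pa_xf+\int\pa_xN\,u\,d\mu$ is bounded and in $\Lip^0$, by Lemma \ref{lem-calc} and the case $k=0$. Expand the right side of \eqref{res} by Lemma \ref{lem-calc}(ii), regarding $u'$ as a fixed function. Then replace $u',\pa_xu'$ by $u,\pa_xu$, at a cost $O(\kappa^2)$. The result is
\[
\pa_zf\,(z'-z)+\int g(\cdot,y)(y'-y)\,d\pi+O(\kappa^2),
\]
where, omitting $(z,\mu)$,
\[
g(x,y):=\pa_\mu f(x,y)+\pa_y\big[N(x,y)u(y)\big]+\int\pa_\mu N(x,w,y)u(w)\,\mu(dw).
\]
Thus \eqref{taylor} holds with $\pa_zu=(I-\cN_\mu)^{-1}\pa_zf$ and $\pa_\mu u=(I-\cN_\mu)^{-1}g$. Since $\pa_zf$ and $g$ are bounded and in $\Lip^0$, so are these derivatives, again by the case $k=0$.
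\end{proof}

\begin{thm}\label{thm-diff}
The family $\Th(x,\mu)$ is in $\Lip^2$, uniformly in the initial time $t$.
\end{thm}

\begin{proof}
Evaluate \eqref{AK} at $\Th(\cdot,\mu)$ and put $N:=(I-A)^{-1}K$. Since $I-D\Phi_\mu=(I-A)(I-\cN_\mu)$, Theorem \ref{thm-exist} provides the inverse required in Lemma \ref{lem-fred}. Subtract the equations for $\Th(x,\mu)$ and $\Th(x',\mu')$, and expand $F$ with the coupling used in Lemma \ref{lem-calc}(iv). By \eqref{W1} the remainder is $O(\kappa^2)$ in $\bB$. After applying $(I-A(x))^{-1}$, we obtain
\[
\Th(x',\mu')-\Th(x,\mu)=(I-A(x))^{-1}\iota(x'-x)+\int N(x,y)\big[\Th(y',\mu')-\Th(y,\mu)\big]d\pi+O(\kappa^2),
\]
where $\iota h$ is the constant process $(h,0)$. The choice $\mu'=\mu$, with the diagonal coupling, gives
\begin{equation}\label{dx}
\pa_x\Th=(I-A)^{-1}\iota .
\end{equation}
This map is in $\Lip^0$ by \eqref{W1} and Lemma \ref{lem-calc}. Up to an error $O(\kappa^2)$ in the integral, the bracket above may therefore be replaced by $\Th(y,\mu')-\Th(y,\mu)+\pa_x\Th(y,\mu)(y'-y)$. Taking $x'=x$ and inverting $I-\cN_\mu$, we arrive at \eqref{taylor} with
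\begin{equation}\label{dmu}
\pa_\mu\Th(\cdot,\mu,y)=(I-\cN_\mu)^{-1}\big[N(\cdot,y,\mu)\,\pa_x\Th(y,\mu)\big].
\end{equation}

Suppose that $\Th\in\Lip^k$ with $k\in\{0,1\}$. The first derivatives of $F$ are bounded and in $\Lip^1$, so $A$, $K$, $N$ and \eqref{dx} are bounded and in $\Lip^k$ by Lemma \ref{lem-calc}. The same holds for \eqref{dmu} by Lemma \ref{lem-fred}. Hence $\Th\in\Lip^{k+1}$. Starting from \eqref{W1}, two such steps prove the theorem.
\end{proof}

\section{The global well-posedness}\label{sect-global}

\begin{thm}[{\cite[Theorem 6.3]{GMMZ}}]\label{thm-main}
Under Assumptions \ref{assum-reg} and \ref{assum-mon}, there is exactly one classical solution $V$ of \eqref{master} on $[0,T]$ for which $\pa_xV$, $\pa_{xx}V$, $\pa_\mu V$ and $\pa_{x\mu}V$ are bounded.

For every $t\in[0,T]$ and $\xi\in L^2(\cF_t)$, each of the systems \eqref{F1}--\eqref{L3} has a unique solution, which is Lipschitz in $(x,y,\xi)$ for the $L^2$ norms, and
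\begin{equation}\label{rep}
\pa_\mu V(t,x,\rho_t,y)\cdot e_i=\nabla_\mu Y_t .
\end{equation}
Here $\rho_t=\cL^1(\xi)$, which is $\cL_\xi$ when $\xi$ is independent of the common noise.
\end{thm}

\begin{proof}
Let $\Th=\Th^t(x,\mu)$ be given by Theorem \ref{thm-exist}, let $\rho:=X\#\mu$, and define
\begin{equation}\label{defV}
V(t,x,\mu):=\E\Big[G(X_T,\rho_T)+\int_t^T\hL(X_r,\rho_r,P_r)\,dr\Big].
\end{equation}
Then $V(T,\cdot,\cdot)=G$. By Theorem \ref{thm-diff} and Lemma \ref{lem-calc}, $V(t,\cdot,\cdot)\in\Lip^2$ uniformly in $t$. In particular, all its first and second derivatives in $(x,\mu)$ are bounded.

\smallskip
{\it Step 1. The gradient and the flow property.} Let $\nabla$ be the total derivative in $x_i$. Then $d\nabla X=-\nabla[H_p]\,ds$ and $\nabla[\hL]=P\cdot\nabla[H_p]-H_x\cdot\nabla X$. Hence $P\cdot\nabla X+\int_t^\cdot\nabla[\hL]\,dr$ is a martingale. As $P_T=G_x$ and $P_t$ is deterministic, differentiating \eqref{defV} gives $V_x(t,x,\mu)=P_t$.

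Let $s\in[t,T]$, let $\xi\in L^2(\cF^1_0)$ have law $\mu$, and let $\zeta$ be $\xi$ or $x$. The processes $\Th^t(\zeta,\mu)$ and $\Th^s(X^t_s(\zeta,\mu),\rho_s)$ both solve \eqref{ham} on $[s,T]$, from the same position. For $\zeta=\xi$, each is driven by its own conditional law, by \eqref{push}. Proposition \ref{prop-stab}(a) with $\e=0$ shows that the two driving flows coincide. By case (b), the two processes then coincide for $\zeta=x$ as well. It follows that
\begin{equation}\label{dpp}
P_s=V_x(s,X_s,\rho_s),\qquad V(t,x,\mu)=\E\Big[V(s,X_s,\rho_s)+\int_t^s\hL\,dr\Big].
\end{equation}

\smallskip
{\it Step 2. The master equation.} Apply \eqref{ito} on $[t,s]$ to the time-independent function $U:=V(s,\cdot,\cdot)$, with $X=X(x,\mu)$ and $X'=X(\xi,\mu)$. Their drifts $\alpha,\alpha'$ are bounded and continuous. By \eqref{dpp},
\[
V(t,x,\mu)-V(s,x,\mu)=\E\int_t^s\Big\{\hL+\cD U+U_x\cdot\alpha+\tE[U_\mu(\tilde X')\cdot\tilde\alpha']\Big\}dr .
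\]
The integrand is bounded, so $V$ is Lipschitz in time. By Lemma \ref{lem-calc}(iii), its derivatives in $(x,\mu)$ up to order two are jointly continuous. Divide by $s-t$ and let $s\downarrow t$. At time $t$ we have $\hL+V_x\cdot\alpha=-H(x,\mu,V_x)$ and $\alpha'=-H_p(\xi,\mu,V_x(t,\xi,\mu))$. We thus obtain \eqref{master} with the right derivative in place of $\pa_tV$. All the other terms of \eqref{master} are continuous, so $V$ is $C^1$ in time and is a classical solution.

\smallskip
{\it Step 3. Existence for the six systems.} Use \eqref{verif} with $U=V$ and the same $X'$, so that $\gamma=0$ by \eqref{dpp}. It shows that
\[
(Y,Z,Z^0)_s:=(V,V_x,V^0)(s,X_s,\rho_s)
\]
solves \eqref{F3} when $X=X(x,\mu)$, and solves \eqref{F2} when $X=x+\hB$. By Lemma \ref{lem-calc}, both solutions are families in $\Lip^1$ with respect to $(x,\mu)$. Time integrals and stochastic integrals are bounded linear maps from $\bB$ to $L^2$, so the two systems can be differentiated term by term.

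The $x_i$-derivative of \eqref{F3} at $x=y$ is \eqref{L1}. By \eqref{chain}, the $\mu$-derivatives of \eqref{F3} and \eqref{F2} at $y$, in the direction $e_i$, have the forms \eqref{L2} and \eqref{L3}, with the second term of $\Lambda\phi$ written as an integral against $\mu(dw)$. Now let $\xi\in L^2(\cF_t)$ be arbitrary, and substitute $\mu=\cL^1(\xi)$ everywhere. The further substitution $x=\xi$ in \eqref{F3} gives \eqref{F1}, by \eqref{push}. The same substitution in the $\mu$-derivative of \eqref{F3} defines $(\cX,\cY,\cZ,\cZ^0)$, and the integral against $\mu(dw)$ becomes $\tE[\phi_\mu(\tilde X^\xi)\tilde\cX]$. This solves all six systems.

The solutions come from substitution in families of class $\Lip^0$, which gives the Lipschitz dependence. In \eqref{F2} we have $Y_t=V(t,x,\mu)$, and the $\mu$-derivative of this identity is \eqref{rep}.

\smallskip
{\it Step 4. Uniqueness for the nonlinear equations.} We use the following fact:
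\begin{equation}\label{zero}
\bar Y:\BSDE(0,f)\quad\text{and}\quad\E|f_s|^2\le C\,\E|\bar Z_s|^2\qquad\Longrightarrow\qquad(\bar Y,\bar Z,\bar Z^0)=0 .
\end{equation}
Indeed, It\^o's formula and Young's inequality give $\E|\bar Y_s|^2+\frac12\E\int_s^T(|\bar Z|^2+|\bar Z^0|^2)dr\le C\int_s^T\E|\bar Y_r|^2dr$, and Gr\"onwall's inequality applies.

Let $U$ be any classical solution with bounded $U_x$ and $U_\mu$, and take any solution of \eqref{F1}. Put $(\bar Y,\bar Z,\bar Z^0):=(Y,Z,Z^0)-(U,U_x,U^0)(\cdot,X,\rho)$. By \eqref{verif} with $X'=X$, we have $\bar Y:\BSDE(0,f)$, where, showing only the argument $p$,
\[
f=\bar Z\cdot H_p(Z)+H(U_x)-H(Z)+\tE[U_\mu\cdot\tilde\gamma],\qquad\gamma=H_p(U_x)-H_p(Z).
\]
Since $Z$, $U_x$ and $U_\mu$ are bounded, \eqref{zero} applies, with a constant depending on their bounds. In particular $\gamma=0$. The same computation with $X'=X^\xi$ then applies to \eqref{F3}, and to \eqref{F2} with $f=H(U_x)-H(Z)$. So in all three systems
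\[
(Y,Z,Z^0)=(U,U_x,U^0)(\cdot,X,\rho).
\]
For the solution of \eqref{F2} from Step 3, at time $t$, this says $V(t,x,\mu)=U(t,x,\mu)$. Thus the classical solution is unique. For an arbitrary solution and $U=V$, it shows that $X$ solves a forward equation whose drift is Lipschitz in $(x,\mu)$. Gr\"onwall's inequality gives uniqueness for \eqref{F1}--\eqref{F3}.

\smallskip
{\it Step 5. Uniqueness for the linear systems.} Let $(\cX,\cY,\cZ,\cZ^0)$ now be the difference of two solutions of \eqref{L2} with the same $\nabla X$. Write $X=X^\xi$, $Z=Z^\xi$ and $\delta\phi:=\phi_x\cX+\tE[\phi_\mu(\tilde X)\tilde\cX]$. Since $\delta\hL=Z\cdot\delta H_p-\delta H$ and $\hL_p=H_{pp}Z$, we have
\[
\cX_t=0,\qquad\dot\cX=-\delta H_p-H_{pp}\cZ,\qquad\cY:\BSDE\big(\delta G,\ -\delta H-Z\cdot\dot\cX\big).
\]
Put $\bar Z:=\cZ-\delta V_x$. Write \eqref{verif} for $U=V$ with both processes equal to $X+\e\cX$, and differentiate at $\e=0$. This is justified by dominated convergence in $L^2$, because the difference quotients of $V$ and of the integrands are bounded by $C(\ell+\E^1\ell)$ with $\ell:=|\cX|+|\dot\cX|$. At $\e=0$ the process $\gamma$ vanishes, and its derivative is $\dot\cX+\delta H_p+H_{pp}\delta V_x=-H_{pp}\bar Z$. The terms $H_p\cdot\delta V_x$ and $\delta V_x\cdot\alpha$ cancel, and we are left with
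\[
d(\delta V)=\big\{\delta H+Z\cdot\dot\cX-\tE[V_\mu\cdot\tilde H_{pp}\tilde{\bar Z}]\big\}ds+\delta V_x\cdot dB+\delta V^0\cdot dB^0 .
\]
Therefore \eqref{zero} applies to $\bar Y:=\cY-\delta V$, with $f=-\tE[V_\mu\cdot\tilde H_{pp}\tilde{\bar Z}]$. It gives $(\cY,\cZ,\cZ^0)=(\delta V,\delta V_x,\delta V^0)$. Hence $\E|\dot\cX_s|^2\le C\,\E|\cX_s|^2$, so $\cX=0$ and the other components vanish too.

For \eqref{L1}, repeat the argument with $X=X^{\xi,y}$ and leave $X'=X^\xi$ unperturbed; all the terms with $\tE$ disappear. For \eqref{L3}, \eqref{zero} applies directly to the difference of two solutions.
\end{proof}

\begin{rem}\label{rem-int}
The uniqueness proof used only the bounds on $U_x$ and $U_\mu$. The integrability convention in the definition of a classical solution can also be dropped, and \eqref{master} is needed only at compactly supported $\mu$. We check this in Appendix \ref{sect-app}.
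\end{rem}

\appendix
\section{Proof of Remark \ref{rem-int}}\label{sect-app}

It is enough to prove \eqref{verif} for such a $U$ when $X'_t$, $\alpha$ and $\alpha'$ are bounded. Step 4 then gives $U=V$ at compactly supported measures, and by continuity everywhere.

Let each coordinate of $b^n$ solve $db=dB-n^{-1}\tan(b/n)\,ds$ with $b_t=0$, and let $a^n$ be the drift of $b^n$. The nonnegative process $-\log\cos(b/n)$ has drift $(1-\tan^2(b/n))/(2n^2)$. By stopping, $b$ never reaches $\pm n\pi/2$, and $\E\int_t^T|a^n|^2ds\le Cn^{-2}$. The process
\[
X^n:=X'+\int_t^\cdot a^n\,dr=X'_t+\int_t^\cdot\alpha'\,dr+b^n+\beta(B^0-B^0_t)
\]
stays in a compact set until $B^0-B^0_t$ leaves a given ball. Choose $\chi\in C_c^\infty(\R^d;\R^d)$ equal to the identity near that set. The function $U(s,x,\mu\circ\chi^{-1})$ meets the integrability condition, because the measures carried by a closed ball form a compact subset of $\cP_2$. Applying \eqref{ito} to it gives \eqref{verif} for $U$ and the pair $(X,X^n)$ up to the exit time, and hence on $[t,T]$. As $U_x$ and $U_\mu$ are bounded and continuous, we may let $n\to\infty$.\qed

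\end{document}
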